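\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ups}{\upsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Standard Young tableaux of thick ribbons]
{Exact asymptotics of the number of standard Young tableaux of thick ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the number of standard Young tableaux of every skew staircase shape $\de_M/\de_m$ up to a factor $1+O(M^{-2})$, uniformly in $m$. The answer is given by complete elliptic integrals. In particular, we obtain a closed formula for the growth constant of the thick ribbons $\de_{2k}/\de_k$ studied by Morales, Pak and Panova. The proof rests on a stability estimate for the discrete Toda equation.
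\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The number $f^\la$ of standard Young tableaux of a straight shape is a product, by the \emph{hook-length formula}, and this makes its asymptotics accessible. The number $f^{\la/\mu}$ for a skew shape is in general only a determinant. The standard test case for asymptotic methods is the \emph{thick ribbon}
$$
\ups_k=\de_{2k}/\de_k,\qquad\text{where}\quad \de_k=(k-1,k-2,\ldots,1),\quad n=|\ups_k|=k(3k-1)/2 .
$$
Morales, Pak and Panova \cite[Thm.~1.1]{MPP} used Naruse's hook-length formula to show that the quantity $\frac1n\bigl(\log f^{\ups_k}-\frac12 n\log n\bigr)$ lies between $-0.3237$ and $-0.0621$, up to $o(1)$. They conjectured that it has a limit $c$, and reported Pantone's numerical estimate $c\approx-0.1842$, see \cite[\S13.7]{MPP}. Morales, Pak and Tassy \cite{MPT} proved that the limit exists and described it by a variational problem; see also \cite{Gor,Sun}. The best bounds we know are $-0.2368\le c\le-0.1648$, given by Pak \cite{Pak}.

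In this paper we compute $c$, and in fact $f^{\ups_k}$ itself up to a factor $1+o(1)$. Let $K=K(\ka)$ and $E=E(\ka)$ be the \emph{complete elliptic integrals} of modulus $\ka$, and let $\ka'=\sqrt{1-\ka^2}$.

\begin{theorem}\label{t:ribbons}
Let $\ka\approx0.859254$ be the unique root of $2(K-E)=\ka K$ in $(0,1)$. Then
$$
f^{\ups_k}\,=\,n!\;k^{-n-1/12}\,\exp\bigl(c_2k^2+c_1k+c_0\bigr)\,\bigl(1+O(1/k)\bigr),
$$
where
$$
c_2=\frac94+\frac12\log\frac{\ka'(1+\ka)^4K^3}{32\pi^3\ka}\,,\qquad
c_1=-\frac12-\frac12\log\frac{(1+\ka)^3K}{\pi\ka}\,,
$$
$$
c_0=\zeta'(-1)+\frac1{24}\log\frac{2^{14}(1+\ka)^4}{(2\ka-1)(2-\ka)(1-\ka)^2}\,.
$$
In particular,
$$
c\,=\,\frac12+\frac12\log\frac32+\log\frac K\pi+\frac13\log\frac{\ka'(1+\ka)^4}{32\,\ka}\,\approx\,-0.184239 .
$$
\end{theorem}

Here $c_2\approx0.9195$, $c_1\approx-1.3132$ and $c_0\approx0.5140$.

The theorem is a special case of a formula for all shapes $\de_M/\de_m$. Let $M=m+r$, and put
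$$
A=M-\tfrac12,\qquad B=m-\tfrac12,\qquad n=|\de_M/\de_m|=\tfrac12(A^2-B^2).
$$
Define $\ka\in(0,1)$ by
\begin{equation}\label{eq:kappa}
\frac{K-E}{\ka K}\,=\,\frac BA\,,
\end{equation}
and let
\begin{align*}
F_0&=\frac{A^2}2\log\frac{\ka'K}{\pi A}+\frac{AB}2\log\frac{1+\ka}{1-\ka}
+\frac{B^2}2\log\frac{\pi\ka'A}{4\ka K}+\frac34(A^2-B^2),\\
F_1&=\zeta'(-1)+\frac1{24}\log\frac{256\,\ka^3}{(A\ka-B)(A-B\ka)(1-\ka^2)^2}\,.
\end{align*}
To cover the cases when $m$ or $r$ is small, we also need the remainders in Stirling's formulas for the \emph{Barnes function} $G$ and for $\Gamma$:
\begin{align*}
\ve_G(x)&=\log G(x+1)-\Bigl[\frac{x^2}2\log x-\frac{3x^2}4+\frac x2\log2\pi-\frac{\log x}{12}+\zeta'(-1)\Bigr]=O(x^{-2}),\\
\ve_\Gamma(x)&=\log\Gamma\Bigl(\frac{x+1}2\Bigr)-\Bigl[\frac x2\log\frac x2-\frac x2+\frac12\log2\pi-\frac1{12x}\Bigr]=O(x^{-3}).
\end{align*}

\begin{theorem}\label{t:main}
For all $M>m\ge1$, we have
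$$
\log\frac{f^{\de_M/\de_m}}{n!}\,=\,F_0+F_1-\frac{A+B}2\log2\,+\,\ve_G(r)-2A\,\ve_\Gamma(r)-\ve_G(B)\,+\,O(M^{-2}),
$$
where the implied constant is absolute.
\end{theorem}

When $m$ and $r$ have the same order, the three $\ve$-terms can be dropped. The error term is best possible (see~\S\ref{ss:sharp}). For $m\ge M^\ve$ we obtain an expansion to all orders (Theorem~\ref{t:all}). We also disprove a conjecture in \cite[\S8.4]{MPP} on ribbons of subpolynomial depth (Corollary~\ref{c:thin}).

The paper is organized as follows. In Section~\ref{s:hankel} we write $f^{\de_M/\de_m}/n!$ as a Hankel determinant, which satisfies the \emph{discrete Toda equation}. In Section~\ref{s:elliptic} we show that $F_0+F_1$ solves this equation to two orders, and in Section~\ref{s:approx} we correct it to any order. The key step is in Section~\ref{s:stab}, where we use Jacobi matrices to prove that the approximate solution is close to the true one. The theorems are deduced in Section~\ref{s:proofs}. Section~\ref{s:fin} contains final remarks and the sources of the method.

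\section{Hankel determinants}\label{s:hankel}

\subsection{Notation}
Along with $A$ and $B$, we use the variables
$$
p=\frac{A-B}2=\frac r2\,,\qquad t=\frac{A+B}2\,,\qquad z=\frac BA\,.
$$
Thus $n=2pt$, $\pa_t=\pa_A+\pa_B$ and $\pa_p=\pa_A-\pa_B$. Let $g=g(p,t)=f^{\de_M/\de_m}/n!$. We write $D_t^2u=u(p,t+1)-2u(p,t)+u(p,t-1)$, and similarly $D_p^2u$. The notation $u\asymp v$ means that $u=O(v)$ and $v=O(u)$.

Let $\nu$ be a finite measure whose support is compact and infinite. Put $H_0(\nu)=1$ and
\begin{equation}\label{eq:heine}
H_q(\nu)\,=\,\det\Bigl(\int y^{i+j}\,d\nu\Bigr)_{i,j=0}^{q-1}
\,=\,\frac1{q!}\int\prod_{i<j}(u_i-u_j)^2\,d\nu(u_1)\cdots d\nu(u_q).
\end{equation}
After normalization, the last integrand is a probability measure, the \emph{$q$-point ensemble} of $\nu$. Let $T$ be the \emph{Jacobi matrix} of $\nu$, and let $T_{[q]}$ be its upper left $q\times q$ corner. We recall the following classical facts, see e.g.\ \cite{Dei}. The squares of the off-diagonal entries of $T$ are $H_{q+1}H_{q-1}/H_q^2$. The monic orthogonal polynomial of degree $q$ is
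$$
P_q(y)\,=\,\det\bigl(y-T_{[q]}\bigr)\,=\,\mathbb E\prod_{i=1}^q(y-u_i),
$$
and its squared norm is $H_{q+1}/H_q$.

\subsection{The determinant formula}
Fix the parity of $r$, and let $q=\lfloor r/2\rfloor$. For $j\ge1$, put $x_j=j-\frac12$ if $r$ is even, and $x_j=j$ if $r$ is odd. Let $y_j=(\pi x_j)^{-2}$, and let $\mu_m$ be the measure with an atom of mass $2y_j^{m+1}$ at each $y_j$. Note that $\mu_{m+1}=y\mu_m$.

\begin{proposition}\label{p:hankel}
We have $g=H_q(\mu_m)$.
\end{proposition}

For even $r$ this is the determinant of Euler numbers in \cite[\S8]{MPP2}. Related determinants for strips of either parity were found in \cite{BR}. We give a proof which covers both cases.

\begin{proof}
Feit's formula \cite[Cor.~7.16.3]{EC2} gives $g=\pm\det\bigl(1/(l-k)!\bigr)$, where
$$
l\in\{0,2,\ldots,2M-2\},\qquad k\in\{0,1,\ldots,r-1\}\cup\{r,r+2,\ldots,r+2m-2\}.
$$
Column $k$ lists the coefficients of the even part of $x^ke^x$. Put $w=x^2$, $u=\cosh x$ and $v=(\sinh x)/x$. Then the column is $w^iu$ for $k=2i$, and $w^iv$ for $k=2i-1$, taken modulo $w^M$. Dividing all columns by $u$, or all by $v$, does not change the determinant. Let $s_l=\sum_j2y_j^l$.

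Suppose $r=2q$. After division by $u$, the columns are $1,w,\ldots,w^{q+m-1}$ and $w^iv/u$ for $1\le i\le q$. Here $v/u=\sum_{l\ge0}(-1)^ls_{l+1}w^l$, by the partial fraction expansion of $\tanh x$.

Suppose $r=2q+1$. After division by $v$, the columns are $w,\ldots,w^{q+m}$ and $w^iu/v$ for $0\le i\le q$. Here $u/v=1-\sum_{l\ge1}(-1)^ls_lw^l$, by the partial fraction expansion of $\coth x$.

Delete the monomial columns together with their rows, and in the second case also the row $w^0$ and the column $u/v$. In both cases we are left with $\pm\det(s_{m+1+i+j})_{i,j=0}^{q-1}=\pm H_q(\mu_m)$. Both $g$ and $H_q(\mu_m)$ are positive, which fixes the sign.
\end{proof}

By the Desnanot--Jacobi identity, it follows that
\begin{equation}\label{eq:toda}
D_t^2\log g\,=\,\log\bigl(1+\exp D_p^2\log g\bigr).
\end{equation}
This is the discrete Toda equation.

\subsection{The ground state}
For fixed $q$ and large $m$, the main contribution to $H_q(\mu_m)$ in \eqref{eq:heine} comes from the points $y_1,\ldots,y_q$. Denote it by $g^\circ$. The product $\prod_{i<j}(x_j^2-x_i^2)$ over $i$ equals $(2j-2)!$ for even $r$, and $(2j-1)!/j$ for odd $r$. With the duplication formula for $\Gamma$, this gives in both cases
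\begin{equation}\label{eq:ground}
g^\circ\,=\,\prod_{j\le q}2y_j^{m+1}\prod_{i<j\le q}(y_i-y_j)^2\,=\,\pi^{t-n}\,G(r+1)\,\Gamma\bigl(p+\tfrac12\bigr)^{-2A}.
\end{equation}
Therefore,
\begin{equation}\label{eq:ground2}
\log g^\circ\,=\,F_0^\circ+F_1^\circ-t\log2+\ve_G(r)-2A\,\ve_\Gamma(r),
\end{equation}
where
$$
F_0^\circ=-2pt\log(\pi p)+2pt+(2\log2-1)p^2,\qquad
F_1^\circ=\zeta'(-1)-\frac{\log2p}{12}+\frac A{12p}\,.
$$
The functions $\log g^\circ$, $F_0^\circ$ and $F_1^\circ$ are affine in $t$. For $r\ge2$, formula \eqref{eq:ground} gives
\begin{equation}\label{eq:Y}
Y:=D_p^2\log g^\circ\,=\,\log\frac{16r^2}{r^2-1}-2A\log\frac{r+1}{r-1}\,=\,\sum_{j\ge0}Y_j\,,
\end{equation}
where
$$
Y_0=\log16-\frac{4A}r\,,\qquad Y_j=r^{-2j}\Bigl(\frac1j-\frac{4A}{(2j+1)r}\Bigr)\quad\text{for }j\ge1 .
$$
Note that $Y_j$ is homogeneous of degree $-2j$, and that $Y_0=\pa_p^2F_0^\circ$, $Y_1=\frac1{12}\pa_p^4F_0^\circ+\pa_p^2F_1^\circ$.

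\section{The elliptic solution}\label{s:elliptic}

\subsection{Two identities}
From now on $A>B>0$ are real variables. Let $z=(K-E)/(\ka K)$ as in \eqref{eq:kappa}, so that $E/K=1-\ka z$. The standard formulas $dK/d\ka=(E-\ka'^2K)/(\ka\ka'^2)$ and $dE/d\ka=(E-K)/\ka$ become
\begin{equation}\label{eq:ode}
\frac{d\log K}{d\ka}=\frac{\ka-z}{\ka'^2}\,,\qquad
\frac{dz}{d\ka}=\frac{(\ka-z)(1-\ka z)}{\ka\,\ka'^2}\,.
\end{equation}
Since $K$ is increasing, we have $z<\ka$. Thus $z$ increases from $0$ to $1$, and \eqref{eq:kappa} has a unique solution. Define
$$
C=\frac{(1+\ka)^2}{4\ka}\,,\qquad S=\frac{(1-\ka)^2}{4\ka}=C-1,\qquad \si=\frac SC\,,\qquad \cL=\pa_t^2-\si\,\pa_p^2\,,
$$
$$
\Delta=p^2-\si t^2=\frac{(A\ka-B)(A-B\ka)}{(1+\ka)^2}>0 .
$$
In this notation, $F_1=\zeta'(-1)-\frac1{24}\log(\Delta C^2S/4)$.

\begin{lemma}\label{l:F0}
The second derivatives $\pa_A^2F_0$, $\pa_A\pa_BF_0$ and $\pa_B^2F_0$ are equal to
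$$
\ell_{11}=\log\frac{\ka'K}{\pi A}\,,\qquad \ell_{12}=\frac12\log\frac{1+\ka}{1-\ka}\,,\qquad \ell_{22}=\log\frac{\pi\ka'A}{4\ka K}\,.
$$
In particular, $\pa_t^2F_0=\log C$ and $\pa_p^2F_0=\log S$.
\end{lemma}

\begin{proof}
By \eqref{eq:ode},
$$
d\ell_{11}=-\frac{dA}A-\frac{z\,d\ka}{\ka'^2}\,,\qquad d\ell_{12}=\frac{d\ka}{\ka'^2}\,,\qquad
d\ell_{22}=\frac{dA}A-\frac{1+\ka^2-\ka z}{\ka\,\ka'^2}\,d\ka .
$$
Hence $A\,d\ell_{11}+B\,d\ell_{12}=-dA$ and $A\,d\ell_{12}+B\,d\ell_{22}=z\,dA+A\,dz=dB$. Differentiating $F_0=\frac12A^2\ell_{11}+AB\ell_{12}+\frac12B^2\ell_{22}+\frac34(A^2-B^2)$, we get
\begin{equation}\label{eq:grad}
\pa_AF_0=A\ell_{11}+B\ell_{12}+A,\qquad \pa_BF_0=A\ell_{12}+B\ell_{22}-B .
\end{equation}
One more differentiation proves the lemma.
\end{proof}

Since $C=1+S$, the function $F_0$ solves the continuous version of \eqref{eq:toda}. The next order is as follows.

\begin{lemma}\label{l:F1}
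We have $\cL F_1=\frac1{12}\bigl(\si\,\pa_p^4F_0-\pa_t^4F_0\bigr)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:F0} we have $\pa_t^2\log S=\pa_p^2\log C$, and the claim reduces to
\begin{equation}\label{eq:F1}
\cL\log\Delta\,=\,(2\si-1)\,\pa_p^2\log C-\si\,\pa_p^2\log S .
\end{equation}
By homogeneity, we can take $t=1$. Denote $\pa_p$ by a prime, and let $h=\si(1-\si)$. From \eqref{eq:ode} and $\pa_pz=-2t/A^2$, we obtain
$$
(\log S)'=\frac2\Delta\,,\qquad(\log C)'=\frac{2\si}\Delta\,,\qquad \si'=\frac{2h}\Delta\,,\qquad \Delta'=2p-\frac{2h}\Delta\,.
$$
The function $w=\log\Delta$ satisfies $t\pa_tw+p\pa_pw=2$, so $\cL w=-2+2pw'+\Delta w''$. Substituting, we find that both sides of \eqref{eq:F1} equal $4h(\Delta'+2\si-1)/\Delta^2$.
\end{proof}

\subsection{The endpoints}
A smooth function of $z\in(0,1)$ is called \emph{flat} if it tends to zero as $z\to1$, together with all its derivatives. Put
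$$
U_0=F_0-F_0^\circ,\qquad U_1=F_1-F_1^\circ .
$$
These functions are homogeneous, of degrees $2$ and $0$.

\begin{lemma}\label{l:ends}
{\rm(a)} The functions $U_0/A^2$, $U_1$ and $\si$ are flat. Moreover, $\si=O(e^{-2t/p})$ and $K\sim A/r$ as $z\to1$.

{\rm(b)} Near $z=0$, the function $\ka=2z-z^3+\cdots$ is odd and analytic, and
\begin{align*}
F_0&=-\frac{A^2}2\log2A+\frac{B^2}2\log\frac{A^2}{4B}+\frac34(A^2+B^2)+A^2\Bigl(-\frac5{24}z^4+\cdots\Bigr),\\
F_1&=\zeta'(-1)+\frac{11}{24}\log2+\frac1{12}\log B-\frac16\log A+\Bigl(\frac{19}{48}z^2+\cdots\Bigr).
\end{align*}
The last brackets in both lines are convergent even power series in $z$.
\end{lemma}

\begin{proof}
(a) As $\ka\to1$, we have $K=\log(4/\ka')+O(\ka'^2K)$ and $E=1+O(\ka'^2K)$. These estimates can be differentiated in $\log\ka'$ any number of times. Hence
$$
\frac Ar=\frac1{1-z}=\frac{\ka K}{E-(1-\ka)K}=K+O(\ka'^2K^2),
$$
and $\ka'\sim4e^{-A/r}$. By \eqref{eq:ode}, each derivative in $z$ costs a factor $O(K^2)$. So $1-\ka$, $K-A/r$ and $\log(\ka'/4)+A/r$ are flat, and $\si\sim16e^{-4A/r}$. Modulo flat functions, we obtain
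$$
\ell_{11}\equiv\log\frac4{\pi r}-\frac Ar\,,\qquad \ell_{12}\equiv\frac Ar-\log2,\qquad \ell_{22}\equiv\log\pi r-\frac Ar\,,
$$
as well as $\log\Delta\equiv2\log p$, $\log C\equiv0$ and $\log S\equiv Y_0$. Substituting these into $F_0$ and $F_1$ gives $F_0^\circ$ and $F_1^\circ$.

(b) Use the even series $K=\frac\pi2\bigl(1+\frac14\ka^2+\cdots\bigr)$ and $1-E/K=\frac12\ka^2+\frac1{16}\ka^4+\cdots$. The coefficient $-\frac5{24}$ can be read off from $\pa_A\pa_BF_0=\ell_{12}=2z+\frac53z^3+\cdots$.
\end{proof}

\section{The approximate solution}\label{s:approx}

We call a smooth function $\phi$ on $(0,1)$ \emph{admissible} if it is flat, and has a termwise differentiable asymptotic expansion
\begin{equation}\label{eq:adm}
\phi(z)\,\sim\,\phi(0)+\sum_{i\ge1}z^i\,Q_i(\log z)\qquad\text{as } z\to0,
\end{equation}
where the $Q_i$ are polynomials. Let $\cS_d$ be the space of functions $B^d\phi(z)$ with $\phi$ admissible. Such functions are $O(B^d)$, and
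\begin{equation}\label{eq:classes}
\pa_B\cS_d\subset\cS_{d-1},\qquad\pa_A\cS_d\subset z\,\cS_{d-1}.
\end{equation}
By Lemma~\ref{l:ends}, the third derivatives of $U_0$ and the first derivatives of $U_1$ lie in $\cS_{-1}$. All these functions extend smoothly by zero to $p=0$.

\begin{lemma}\label{l:solve}
Let $d\le-2$ be an integer and $W\in z\,\cS_{d-2}$. Then $\cL U=W$ for some $U\in\cS_d$.
\end{lemma}

\begin{proof}
Put $\xi=p/t$ and $U=t^d\psi(\xi)$. Then
$$
t^{2-d}\cL U=(\xi^2-\si)\psi''-2(d-1)\xi\psi'+d(d-1)\psi .
$$
Since $\Delta>0$, this ordinary differential operator is nonsingular for $0<\xi<1$. Near $\xi=0$, that is near $z=1$, the equation is a first order system for $(\psi,\xi\psi')$ in the variable $\log\xi$. Its coefficients are bounded and its right-hand side is $O(\xi^N)$ for every $N$. Variation of constants, with the integral taken from $\xi=0$, gives a solution which is $O(\xi^N)$ for every $N$. By the equation, so are its derivatives.

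Now write this solution as $U=B^d\phi(z)$, and let $\vartheta=z\,d/dz$. We have
$$
\cL=\frac4{(1+\ka)^2}\Bigl[\ka(\pa_A^2+\pa_B^2)+(1+\ka^2)\pa_A\pa_B\Bigr],
$$
and therefore
$$
\cL U=\frac{4zB^{d-2}}{(1+\ka)^2}\Bigl[\frac\ka z(\vartheta+d)(\vartheta+d-1)+\ka z\,\vartheta(\vartheta+1)-(1+\ka^2)\,\vartheta(\vartheta+d)\Bigr]\phi .
$$
The operator in brackets has analytic coefficients, and equals $(\vartheta+d)(\vartheta+2d-2)$ at $z=0$. So $z=0$ is a regular singular point whose exponents $-d$ and $2-2d$ are positive integers. The right-hand side has an expansion \eqref{eq:adm}. By the Frobenius method, so does every solution.
\end{proof}

\begin{proposition}\label{p:approx}
There are functions $U_j\in\cS_{2-2j}$, $j\ge2$, with the following property. For $J\ge1$, let
$$
V=U_0+\ldots+U_J,\qquad X=\exp\bigl(Y+D_p^2V\bigr),\qquad \rho=D_t^2V-\log(1+X).
$$
Then $1+X\asymp1/z$ and $\rho=O(zB^{-2J-2})$, uniformly for $p\ge1$ and $B$ sufficiently large.
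\end{proposition}

Note that $\rho$ is the error made when $g^\circ e^V$ is substituted into \eqref{eq:toda}.

\begin{proof}
Put $\alpha=D_t^2V-\log C$ and $\beta=Y+D_p^2V-\log S$. Then $1+X=C\bigl(1+\si(e^\beta-1)\bigr)$, and
\begin{equation}\label{eq:rho}
\rho\,=\,\alpha-\si\beta-\si(1-\si)\,\beta^2\,\Psi(\si,\beta),
\end{equation}
where $\Psi$ is analytic near $[0,1]\times\{0\}$. By Lemma~\ref{l:F0}, Taylor's formula gives formal expansions $\alpha=\sum_{j\ge1}\alpha_j$ and $\beta=\sum_{j\ge1}\beta_j$ into homogeneous terms of degree $-2j$:
$$
\alpha_j=\sum_{i\le j}\frac{2\,\pa_t^{2j-2i+2}U_i}{(2j-2i+2)!}\,,\qquad
\beta_j=Y_j+\sum_{i\le j}\frac{2\,\pa_p^{2j-2i+2}U_i}{(2j-2i+2)!}\,.
$$
For $j\le J$, the term of degree $-2j$ in \eqref{eq:rho} has the form $\cL U_j-W_j$, where $W_j$ depends only on $U_0,\ldots,U_{j-1}$. For $j=1$ this term vanishes by Lemma~\ref{l:F1}.

Let $j\ge2$, and suppose that $U_0,\ldots,U_{j-1}$ are constructed. We claim that $W_j\in z\,\cS_{-2j}$. Near $z=1$, every term of $W_j$ has a flat factor, either $\si$ or a derivative of some $U_i$. The other factors and their derivatives grow at most as powers of $t/p$. Near $z=0$, write
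\begin{equation}\label{eq:split}
\alpha-\si\beta\,=\,(\alpha-\beta)+(1-\si)\beta .
\end{equation}
The function $1-\si$ is analytic and divisible by $z$, and $B^{2i}Y_i$ is analytic and divisible by $z^{2i}$. The operator $\pa_t^{2l}-\pa_p^{2l}$ is divisible by $\pa_A$, which gives a factor $z$ by \eqref{eq:classes}. This proves the claim, and Lemma~\ref{l:solve} provides $U_j$ with $\cL U_j=W_j$.

It remains to bound the remainders. We consider three regions.

Suppose $z\le\frac12$. Then $\beta=O(B^{-2})$, and the remainder in $\beta$ after $J$ terms is $O(B^{-2J-2})$. The remainder in $\alpha-\beta$ is $O(zB^{-2J-2})$. Indeed, $(D_t^2-D_p^2)V$ is the integral of $\pa_A\pa_BV$ over the square $[A-1,A+1]\times[B-1,B+1]$, and we can apply Taylor's formula and \eqref{eq:classes} to the integrand. The bound on $\rho$ follows from \eqref{eq:rho} and \eqref{eq:split}.

Suppose $z\ge\frac12$ and $p\ge\sqrt t$. Then $B\asymp t$, and $\beta=O(t/p^3)$ is small. The remainder in $\alpha$ is $O(t^{-2J-2})$. The other remainders in \eqref{eq:rho} are at most $\si\,t^{-2J-2}$ times a fixed power of $t/p$. These are $O(t^{-2J-2})$ by Lemma~\ref{l:ends}(a).

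In these two regions, we have $1+X\asymp C\asymp1/z$. Finally, suppose $p\le\sqrt t$. By flatness and \eqref{eq:Y}, the quantities $D_t^2V$, $D_p^2V$ and $e^Y$ are $O(t^{-N})$ for every $N$. Hence so are $X$ and $\rho$.
\end{proof}

\section{Stability}\label{s:stab}

The goal of this section is the following result.

\begin{theorem}\label{t:all}
Fix $\ve>0$ and $J\ge1$. Uniformly for $M>m\ge M^\ve$, we have
$$
\log g\,=\,\log g^\circ+U_0+\ldots+U_J+O(m^{-2J}).
$$
\end{theorem}

We will realize $g^\circ e^V$ as the Hankel determinant of another measure, and show that the largest atoms of this measure nearly coincide with those of $\mu_m$.

\subsection{Two lemmas on Jacobi matrices}

\begin{lemma}\label{l:tail}
Let $\nu$ be a measure on $[0,\infty)$ with Jacobi matrix $T$. The probability that the $q$-point ensemble of $y\nu$ has a point in $(0,\eta]$ is at most $\eta\,\tr T_{[q]}^{-1}$.
\end{lemma}

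\begin{proof}
The ensemble of $y\nu$ is that of $\nu$ reweighted by $u_1\cdots u_q$. In terms of the elementary symmetric polynomials,
$$
\mathbb E_{y\nu}\sum_i\frac1{u_i}\,\le\,\frac{\mathbb E_\nu\,e_{q-1}(u)}{\mathbb E_\nu\,e_q(u)}\,=\,-\frac{P_q'(0)}{P_q(0)}\,=\,\tr T_{[q]}^{-1}.
$$
A point in $(0,\eta]$ contributes at least $1/\eta$ to the sum on the left.
\end{proof}

\begin{lemma}\label{l:pert}
Let $T$ be a compact Jacobi matrix, and let $T_s=T+s\diag(\omega_1,\omega_2,\ldots)$ for $0\le s\le1$. Suppose the $j$-th largest eigenvalue $\la$ of $T_s$ is always at distance at least $\gamma$ from the rest of the spectrum. Let $w(s)$ be the mass of $\la$ in the spectral probability measure $\nu$ of $T_s$. Then
$$
\bigl|\log w(1)-\log w(0)\bigr|\,\le\,\frac4\gamma\,\sum_{q\ge1}q\,|\omega_q| .
$$
\end{lemma}

\begin{proof}
We can assume that the sum converges. Let $\pi_0,\pi_1,\ldots$ be the orthonormal polynomials of $\nu$. The unit eigenvector with eigenvalue $y$ has coordinates $\nu(\{y\})^{1/2}\,\pi_{q-1}(y)$. The first order perturbation formula for eigenvectors gives
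$$
\frac{d\log w}{ds}\,=\,2\sum_q\omega_q\,\pi_{q-1}(\la)\int_{y\ne\la}\frac{\pi_{q-1}(y)}{\la-y}\,d\nu(y).
$$
Now $\pi_{q-1}(y)$ is orthogonal to the polynomial $\bigl(\pi_{q-1}(\la)-\pi_{q-1}(y)\bigr)/(\la-y)$. So the coefficient of $\omega_q$ equals
$$
2\int_{y\ne\la}\frac{\pi_{q-1}(y)^2}{\la-y}\,d\nu(y)\,-\,w\cdot\bigl(\pi_{q-1}^2\bigr)'(\la).
$$
The first term is at most $2/\gamma$ in absolute value. For the second, write $\pi_{q-1}^2=\cK_q-\cK_{q-1}$, where
$$
\cK_l(y)=\sum_{i<l}\pi_i(y)^2=\frac1{(l-1)!\,H_l(\nu)}\int\prod_{i<l}(y-u_i)^2\prod_{i<i'<l}(u_i-u_{i'})^2\,d\nu(u_1)\cdots d\nu(u_{l-1})
$$
is the classical formula for the Christoffel--Darboux kernel. Configurations with some $u_i=\la$ contribute nothing to $\cK_l'(\la)$. In all others $|\la-u_i|\ge\gamma$, and so $|\cK_l'(\la)|\le2(l-1)\cK_l(\la)/\gamma$. Since $w\cK_l(\la)\le1$, the coefficient of $\omega_q$ is at most $4q/\gamma$ in absolute value.
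\end{proof}

\subsection{The approximate Jacobi matrices}\label{ss:matrices}
Fix $J$ and the parity of $r$, and let $V$ be as in Proposition~\ref{p:approx}. Everywhere below $m$ is sufficiently large, and the implied constants depend only on $J$.

We index the points $(p,t)$ by $(q,m)$. Put $\tau_q(m)=g^\circ e^V$ for $q\ge1$, and $\tau_0(m)=1$. For $q=0$ we have $g^\circ=1$ and $V=O(m^{-N})$ for every $N$. Thus replacing $V$ by zero at these points does not affect Proposition~\ref{p:approx}. Let $b_0(m)=0$, and for $q\ge1$ let
$$
a_q(m)=\frac{\tau_q(m+1)\,\tau_{q-1}(m)}{\tau_q(m)\,\tau_{q-1}(m+1)}\,,\qquad
b_q(m)=\frac{\tau_{q+1}(m)\,\tau_{q-1}(m+1)}{\tau_q(m)\,\tau_q(m+1)}\,,
$$
$$
\omega_q(m)=a_q(m+1)+b_{q-1}(m+1)-a_q(m)-b_q(m).
$$
For $q\ge0$, let $\Xi_q(m)=\tau_q(m+2)\,\tau_q(m)/\tau_q(m+1)^2$.

\begin{lemma}\label{l:coef}
We have
$$
a_q(m)\asymp q^{-2},\qquad b_q(m)<a_q(m+1),\qquad \Xi_q(m)\asymp1+\frac qm\,,\qquad \sum_qq\,|\omega_q(m)|=O(m^{-2J-1}).
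$$
For fixed $q$ and $m\to\infty$, we have $a_q(m)\to y_q$ and $b_q(m)\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ground}, up to the negligible change at $q=0$,
$$
\log\frac{a_q(m)}{y_q}=\int_0^1\!\!\int_0^1\bigl[\pa_t(\pa_t+\pa_p)V\bigr](p-u,\,t-u+v)\,du\,dv .
$$
By Lemma~\ref{l:F0}, we have $\pa_t(\pa_t+\pa_p)U_0=2\log\bigl((1+\ka)Kp/A\bigr)$, which is bounded by Lemma~\ref{l:ends}. The other $U_j$ contribute $O(B^{-2})$. Hence $a_q\asymp q^{-2}$, and $a_q\to y_q$ by flatness.

Take $X$ and $\rho$ at the point $(q,m+1)$, where $1/z\asymp1+q/m$. Then
$$
X=\frac{\tau_{q+1}(m)\,\tau_{q-1}(m+2)}{\tau_q(m+1)^2}\,,\qquad \Xi_q(m)=(1+X)\,e^\rho .
$$
Proposition~\ref{p:approx} gives the estimate for $\Xi_q$, and shows that $R_q:=\Xi_q-X=1+O(m^{-2J-2})$. Put $R_0=1$ and $\Theta_q=a_q(m+1)/\Xi_q(m)$. Directly from the definitions,
$$
a_q(m+1)-b_q(m)=\Theta_qR_q\,,\qquad a_q(m)-b_{q-1}(m+1)=\Theta_qR_{q-1}\,.
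$$
The first identity gives $b_q(m)<a_q(m+1)$. It also gives $b_q(m)=\Theta_qX$, which tends to $0$ for fixed $q$. Subtracting the two identities, we get
$$
\omega_q=\Theta_q(R_q-R_{q-1})=O\bigl(m^{-2J-2}\,q^{-2}\,(1+q/m)^{-1}\bigr).
$$
Thus $\sum_qq|\omega_q|=O(m^{-2J-2}\log m)$.
\end{proof}

Let $L=L(m)$ be the infinite lower bidiagonal matrix with $L_{q,q}=\sqrt{a_q(m)}$ and $L_{q+1,q}=\sqrt{b_q(m)}$. Then $T(m)=LL^\top$ is a compact nonnegative Jacobi matrix. Let $\nu_m$ be its spectral measure at the first basis vector $\mathbf e_1$, scaled to have total mass $\tau_1(m)$.

Since $L^\top\mathbf e_1=\sqrt{a_1}\,\mathbf e_1$, the measure $y\nu_m$ has Jacobi matrix $L^\top L$ and total mass $\tau_1(m+1)$. The squares of the off-diagonal entries of $L^\top L$ are
$$
b_q(m)\,a_{q+1}(m)\,=\,\frac{\tau_{q+1}(m+1)\,\tau_{q-1}(m+1)}{\tau_q(m+1)^2}\,=\,a_q(m+1)\,b_q(m+1).
$$
Its diagonal entries are $a_q(m)+b_q(m)$, while those of $T(m+1)$ are $a_q(m+1)+b_{q-1}(m+1)$. We conclude:
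\begin{equation}\label{eq:step}
H_q(y\nu_m)=\tau_q(m+1)\qquad\text{and}\qquad T(m+1)=L^\top L+\diag\bigl(\omega_q(m)\bigr).
\end{equation}

Denote by $\la_j(m)$ the $j$-th largest eigenvalue of $T(m)$, and by $w_j(m)$ its mass in $\nu_m$.

\begin{lemma}\label{l:atoms}
We have $\la_j(m)=y_j+O(m^{-2J})$, uniformly in $j$. If $j^3m^{-2J}$ is sufficiently small, then also
$$
\log\frac{w_j(m)}{2y_j^{m+1}}\,=\,O\bigl(j^3m^{1-2J}\bigr).
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{l:coef}, we have $T(m)\to\diag(y_1,y_2,\ldots)$ in operator norm. The matrices $LL^\top$ and $L^\top L$ have the same nonzero eigenvalues. By \eqref{eq:step} and Weyl's inequality, we get $\la_j(m+1)-\la_j(m)=O(m^{-2J-1})$. Summing from $m$ to infinity gives the first claim. The same estimate holds for all matrices on the segment from $L^\top L$ to $T(m+1)$.

The gaps next to $y_j$ have order $j^{-3}$. So Lemma~\ref{l:pert} applies to this segment with $\gamma\asymp j^{-3}$. The measures $y\nu_m$ and $\nu_{m+1}$ have equal total mass, and the $j$-th atom of $y\nu_m$ has mass $\la_j(m)w_j(m)$. Therefore,
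$$
\log\frac{w_j(m+1)}{w_j(m)}\,=\,\log\la_j(m)+O(j^3m^{-2J-1})\,=\,\log y_j+O(j^3m^{-2J}).
$$
The second claim follows by summation, once we know that $w_j(m)\sim2y_j^{m+1}$ for fixed $j$ and $m\to\infty$.

To see this, consider the unit eigenvector of $T(m)$ with eigenvalue $\la_j(m)$. The square of its $j$-th coordinate is
$$
w_j(m)\,P_{j-1}\bigl(\la_j(m)\bigr)^2\,\frac{\tau_{j-1}(m)}{\tau_j(m)}\,,
$$
and it tends to $1$ by the norm convergence above. For the same reason, $P_{j-1}(\la_j(m))\to\prod_{i<j}(y_j-y_i)$. Finally, $\tau_j/\tau_{j-1}\sim2y_j^{m+1}\prod_{i<j}(y_j-y_i)^2$ by \eqref{eq:ground} and flatness.
\end{proof}

\subsection{Proof of Theorem~\ref{t:all}}
We show that for every $N$, if $J$ is large enough in terms of $N$ and $\ve$, then
\begin{equation}\label{eq:goal}
\log g-\log\tau_q(m)\,=\,O(M^{-N})\qquad\text{for } m\ge M^\ve .
\end{equation}
Since $U_j=O(m^{2-2j})$ for $j\ge2$, this implies the theorem for every $J\ge1$. We can assume that $q\ge1$ and that $M$ is large.

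By Proposition~\ref{p:hankel} and \eqref{eq:step}, we have $g=H_q(y\mu_{m-1})$ and $\tau_q(m)=H_q(y\nu_{m-1})$. By \eqref{eq:heine}, both are sums of positive terms indexed by $q$-element sets of atoms. Put $I=M^{N+3}$. Call a term \emph{main} if it involves only the $I$ largest atoms.

By Lemma~\ref{l:atoms}, the corresponding main terms in the two sums differ by a factor
$$
\exp O\bigl(q^2I^3m^{1-2J}\bigr)\,=\,1+O(M^{-N}),
$$
provided $J$ is large enough. All the remaining atoms of both measures are $O(I^{-2})$. We claim that
\begin{equation}\label{eq:trace}
\tr T_{[q]}^{-1}=O(M^5)
\end{equation}
for the Jacobi matrices of both $\nu_{m-1}$ and $\mu_{m-1}$. By Lemma~\ref{l:tail}, the terms that are not main then form a fraction $O(M^5I^{-2})$ of each sum, and \eqref{eq:goal} follows.

For $\nu_{m-1}$, we have $T_{[q]}=L_{[q]}L_{[q]}^\top$. Take $a_l$, $b_l$ and $\Xi_l$ at $m-1$. For $j\le i\le q$, Lemma~\ref{l:coef} gives
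$$
\bigl(L_{[q]}^{-1}\bigr)_{ij}^2\,=\,\frac1{a_i}\prod_{l=j}^{i-1}\frac{b_l}{a_l}
\,\le\,\frac1{a_i}\prod_{l=j}^{i-1}\frac{a_l(m)}{a_l(m-1)}\,=\,\frac1{a_i}\cdot\frac{\Xi_{i-1}}{\Xi_{j-1}}\,=\,O(q^3).
$$
Summing over $i$ and $j$ proves \eqref{eq:trace} in this case.

For $\mu_{m-1}$, let $P$ be a real polynomial of degree less than $q$, and put
$$
\varphi(s)=\sum_{x\in\{\pm x_1,\pm x_2,\ldots\}}P\bigl((\pi x)^{-2}\bigr)\,(\pi x)^{-m-1}\,e^{\mathrm i\pi xs},\qquad 0<s<2 .
$$
By the Fourier expansions of the Euler and Bernoulli polynomials, $\varphi$ is a polynomial in $s$ of degree at most $M$. Parseval's identity in $L^2(0,2)$ gives
$$
\|\varphi\|^2=2\int yP^2\,d\mu_{m-1}\,,\qquad\|\varphi'\|^2=2\int P^2\,d\mu_{m-1}\,.
$$
The $L^2$ Markov inequality \cite{HST} states that $\|\varphi'\|=O(M^2)\,\|\varphi\|$ for all polynomials of degree at most $M$. The least eigenvalue of $T_{[q]}$ is the minimum of $\int yP^2d\mu_{m-1}\big/\int P^2d\mu_{m-1}$ over such $P$. Thus every eigenvalue of $T_{[q]}^{-1}$ is $O(M^4)$, and \eqref{eq:trace} follows. \qed

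\section{Proofs of the main results}\label{s:proofs}

Let $\cR=\cR(M,m)$ be the error term in Theorem~\ref{t:main}. By \eqref{eq:ground2},
\begin{equation}\label{eq:R}
\cR\,=\,\log g-\log g^\circ-U_0-U_1+\ve_G(B).
\end{equation}

\subsection{Small inner shapes}\label{ss:small}
Here we use the following result of Dousse and F\'eray \cite[Thm.~1]{DF}, applied to order three. Let $\la\vdash n_1$ and $\mu\vdash n_0$ have $O(\sqrt{n_1})$ and $O(\sqrt{n_0})$ rows and columns, respectively, and let $n_0=o(n_1^{1/3})$. Then
\begin{equation}\label{eq:DF}
\frac{n_0!\,f^{\la/\mu}}{f^\la f^\mu}\,=\,\sum_{w}\frac{\chi^\la(w)\,\chi^\mu(w)}{f^\la\,f^\mu}+O\bigl(n_0^6/n_1^2\bigr),
\end{equation}
where the sum is over all $w\in S_{n_0}$ which are products of at most three transpositions.

\begin{lemma}\label{l:small}
For $m\le M^{1/6}$, we have $\cR=O(M^{-2})$.
\end{lemma}

\begin{proof}
Take $\la=\de_M$ and $\mu=\de_m$, so that $n_1=\frac12A^2-\frac18$ and $n_0=\frac12B^2-\frac18$. All hooks of a staircase are odd. By the Murnaghan--Nakayama rule, its character vanishes on permutations with an even cycle. So only the identity and the $3$-cycles contribute to \eqref{eq:DF}.

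By Frobenius' formula, the sum of $\chi^\la(w)/f^\la$ over all $3$-cycles in $S_{n_1}$ equals the sum of squares of the contents of $\la$, minus $\binom{n_1}2$. For a staircase this is $-n_1(n_1-1)/6$, and so $\chi^\la(w)/f^\la=-1/(2n_1-4)$. The same applies to $\mu$. Thus the right-hand side of \eqref{eq:DF} equals
$$
1+\frac{n_0(n_0-1)}{12n_1}+O(M^{-2}).
$$

The hook-length formula gives $n_0!/f^\mu=\prod_{i<m}(2i-1)!!=2^{n_0}\pi^{(1-m)/2}\,G(B+1)/G(\frac32)$. Recall that $\log G(\frac32)=\frac1{24}\log2+\frac14\log\pi+\frac32\zeta'(-1)$. Hence $\log(n_0!/f^\mu)=h(B)+\ve_G(B)$, where
$$
h(x)=\frac{x^2}2\log2x-\frac{3x^2}4+\frac x2\log2-\frac{\log x}{12}-\frac{\log2}6-\frac{\zeta'(-1)}2\,.
$$
Similarly, $\log(n_1!/f^\la)=h(A)+O(M^{-2})$. Finally,
$$
\log\frac{n_1!}{n!}=n_0\log n_1-\frac{n_0(n_0-1)}{2n_1}+O(M^{-2}).
$$
Putting these together, we obtain
$$
\log g=-h(A)-h(B)-\ve_G(B)+\Bigl(\frac{B^2}2-\frac18\Bigr)\log\frac{A^2}2-\frac{5B^4}{24A^2}+\frac{19B^2}{48A^2}+O(M^{-2}).
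$$
By Lemma~\ref{l:ends}(b), this equals $F_0+F_1-t\log2-\ve_G(B)+O(M^{-2})$. In this range, $\ve_G(r)$ and $A\ve_\Gamma(r)$ are $O(M^{-2})$ as well.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
The function $\ve_G(B)$ has an asymptotic expansion in even negative powers of $B$. By \eqref{eq:R} and Theorem~\ref{t:all}, for all $\ve>0$ and $J\ge2$ we have
\begin{equation}\label{eq:Rexp}
\cR\,=\,\sum_{j=2}^JB^{2-2j}\,\psi_j(z)+O(m^{-2J})\qquad\text{for } m\ge M^\ve,
\end{equation}
where each $\psi_j$ is the sum of an admissible function and a constant. We compare this with Lemma~\ref{l:small} along the curves $M=m^s$, for integers $s\ge6$. On such a curve $z\sim m^{1-s}$ and $\cR=O(m^{-2s})$. We examine the expansions \eqref{eq:adm} of the $\psi_j$ term by term.

First, $\psi_j(0)=0$ for all $j$. Otherwise, take the least $j$ with $\psi_j(0)\ne0$. For large $s$, formula \eqref{eq:Rexp} gives $\cR\sim\psi_j(0)\,m^{2-2j}$, a contradiction.

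Second, no $\psi_j$ has a nonzero term $zQ_1(\log z)$. Otherwise, take the least $j$ with such a term, take $s>2j+2$, and let $J=s+1$. Then $\cR\sim m^{3-2j-s}\,Q_1(\log z)$, again a contradiction.

Third, let $z^2Q_2(\log z)$ be the next term of $\psi_2$. With $J=s+1$, we now get $\cR=A^{-2}\bigl(Q_2(\log z)+o(1)\bigr)$. So $Q_2$ is a constant.

We conclude that $\psi_2=O(z^2)$ on $(0,1)$, and that every $\psi_j$ is $O(z^2)$ up to a power of $1+|\log z|$. Now let $m\ge M^{1/6}$, and apply \eqref{eq:Rexp} with $J=6$. Since $B^{-2}z^2=A^{-2}$, the term with $j=2$ is $O(M^{-2})$. In the other terms, the logarithms are absorbed by the extra powers of $B$. Thus $\cR=O(M^{-2})$. The range $m\le M^{1/6}$ is covered by Lemma~\ref{l:small}. \qed

\subsection{Proof of Theorem~\ref{t:ribbons}}
We have $(A,B)=(2k-\frac12,k-\frac12)$, $r=k$ and $t=(3k-1)/2$. The $\ve$-terms in Theorem~\ref{t:main} are $O(k^{-2})$. Expand $F_0$ and $F_1$ around the point $(2k,k)$, where $\ka$ has the value given in the theorem. This gives
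$$
\log g=\Bigl[F_0-\frac12\,\pa_tF_0+\frac18\,\pa_t^2F_0+F_1\Bigr](2k,k)-\frac{3k-1}2\log2+O(1/k).
$$
At this point, by the definitions, Lemma~\ref{l:F0} and \eqref{eq:grad}, we have
\begin{gather*}
F_0=-\frac32k^2\log k+c_2k^2,\qquad
\pa_tF_0=k\Bigl(1-\log k+\log\frac{(1+\ka)^3K}{8\pi\ka}\Bigr),\qquad
\pa_t^2F_0=\log\frac{(1+\ka)^2}{4\ka}\,,\\
F_1=\zeta'(-1)-\frac{\log k}{12}+\frac1{24}\log\frac{256\,\ka^3}{(2\ka-1)(2-\ka)(1-\ka^2)^2}\,.
\end{gather*}
Collecting terms proves the first formula. Stirling's formula then gives $c=\frac23c_2-1+\frac12\log\frac32$, as desired. \qed

\subsection{Other thick ribbons}
Theorem~\ref{t:main} and Stirling's formula immediately give the growth constant for every ratio.

\begin{corollary}
Suppose $M\to\infty$ and $m/M\to z\in(0,1)$, and let $(K-E)/(\ka K)=z$. Then $\frac1n\bigl(\log f^{\de_M/\de_m}-\frac12n\log n\bigr)$ tends to
$$
\frac12+\frac12\log\frac{1-z^2}2+\frac1{1-z^2}\Bigl(\log\frac{\ka'K}\pi+z\log\frac{1+\ka}{1-\ka}+z^2\log\frac{\pi\ka'}{4\ka K}\Bigr).
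$$
\end{corollary}

For $r\to\infty$ with $r=m^{o(1)}$, it is shown in \cite[\S8.4]{MPP} that $\frac1n\bigl(\log f^{\de_M/\de_m}-n\log n+n\log r\bigr)$ lies between $-\log2$ and $0$, up to $o(1)$. It is conjectured there that the lower bound is tight. The limit is in fact $-\log(\pi/2)$.

\begin{corollary}\label{c:thin}
If $r\to\infty$ and $r=o(m)$, then
$$
\log f^{\de_{m+r}/\de_m}\,=\,n\log n-n\log r-n\log\frac\pi2+o(n).
$$
\end{corollary}

\begin{proof}
Here $z\to1$, so $U_0+U_1=o(pt)$ by flatness. Theorem~\ref{t:main} and \eqref{eq:ground2} give $\log g=F_0^\circ+o(n)=-n\log(\pi r/2)+n+o(n)$. It remains to add $\log n!$.
\end{proof}

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:sharp}
The error term in Theorem~\ref{t:main} is attained. For $m=1$ we have $\log g=-h(A)-\ve_G(A)$, in the notation of \S\ref{ss:small}. Recall that $\ve_G(x)\sim-1/(240x^2)$ and $\ve_\Gamma(x)\sim7/(360x^3)$. Lemma~\ref{l:ends}(b) then gives $\cR(M,1)\sim-223/(5760M^2)$.

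\subsection{}
Theorem~\ref{t:ribbons} is accurate already for small $k$. We have $f^{\ups_3}=101376$, $f^{\ups_4}=1190156828672$ and $f^{\ups_5}\approx6.8978\cdot10^{22}$, see \cite[A278289]{OEIS}. The logarithms of the ratios of these numbers to the main term are approximately $-0.036$, $-0.026$ and $-0.020$. By Theorem~\ref{t:all}, the factor $1+O(1/k)$ has a complete asymptotic expansion in powers of $1/k$.

\subsection{}
The functions $F_0$ and $F_1$ were found by heuristic arguments, which the proof does not use. Formula \eqref{eq:heine} describes a discrete Coulomb gas on the points $x_j$. Its equilibrium measure fills all sites up to $A/(2K)$, and its support ends at $A/(2\ka K)$. This suggests \eqref{eq:kappa} and $F_0$. The form of $F_1$ is modeled on the genus one free energy of a one-cut matrix model \cite{ACKM}. Monien \cite{Mon} used such a gas to explain the leading asymptotics of Hankel determinants of zeta values with a fixed shift; see also \cite{HZ}.

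\subsection{}
The numbers $a_q$ and $b_q$ in \S\ref{ss:matrices} are the variables of Rutishauser's \emph{quotient-difference algorithm} \cite{Rut}. The solution of the Toda lattice by spectral measures is due to Moser \cite{Mos}, and its continuum limit was studied by Deift and McLaughlin \cite{DM}. Section~\ref{s:stab} applies this classical correspondence to an approximate solution.

\subsection{}
Our method counts tableaux, but it does not give the limit shape of a random standard Young tableau of shape $\ups_k$. It would be interesting to solve the variational problems in \cite{Gor,MPT,Sun} explicitly in this case. We expect that the solution involves elliptic functions with the modulus in Theorem~\ref{t:ribbons}.

\end{document}
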